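\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Gradient estimates for forced mean curvature flow]{A short proof of the gradient estimates for forced mean curvature flows with capillary-type boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jang's Lipschitz estimates for forced mean curvature flows of graphs and level-sets with capillary-type boundary conditions on a bounded, possibly nonconvex, $C^3$ domain. We freeze the nonlinearity of the boundary condition at the largest boundary value of the gradient, which makes the auxiliary function quadratic in the gradient. One boundary computation and one interior computation then give the local estimate, the global estimate and the estimate on strictly convex domains. The global estimate holds under a weaker coercivity condition than before.
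\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^3$ domain with outward unit normal $\nu$, and let $q>0$. We are concerned with the flow of graphs
\begin{equation}\label{eq:graph}
\begin{cases}
u_t=\sqrt{1+|Du|^2}\Big(\div\frac{Du}{\sqrt{1+|Du|^2}}+c(x,u)\Big)-f(x,u)&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\phi(x)\big(\sqrt{1+|Du|^2}\big)^{1-q}&\text{on }\partial\Omega\times[0,T),\\
u(\cdot,0)=u_0&\text{on }\ol\Omega,
\end{cases}
\end{equation}
and with its level-set counterpart, taken in the viscosity sense,
\begin{equation}\label{eq:level}
\begin{cases}
u_t=|Du|\Big(\div\frac{Du}{|Du|}+c(x,u)\Big)-f(x,u)&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\phi(x)&\text{on }\partial\Omega\times[0,T),\\
u(\cdot,0)=u_0&\text{on }\ol\Omega.
\end{cases}
\end{equation}
Our standing assumptions are those of \cite{J}. For some $\alpha\in(0,1)$, the force $c(x,z)$ and the transport term $f(x,z)$ belong to $C^{1,\alpha}(\ol\Omega\times\R)$, and
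\begin{equation}\label{eq:data}
c,\ D_xc,\ f,\ D_xf\ \text{ are bounded},\qquad c_z\le0\le f_z.
\end{equation}
Moreover $\phi\in C^3(\ol\Omega)$, and $u_0\in C^{2,\alpha}(\ol\Omega)$ satisfies the boundary condition. We refer to $\Omega,c,f,\phi,q,u_0$ as \emph{the data}.

Both problems are treated through a single family. For $\eta\in(0,1]$, put
\[
v=\sqrt{\eta^2+|Du|^2},\qquad \omega=\frac{Du}{v},\qquad a=I-\omega\otimes\omega,
\]
and consider
\begin{equation}\label{eq:eta}
\begin{cases}
u_t=\tr(aD^2u)+c(x,u)v-f(x,u)&\text{in }\Omega\times(0,T],\\
\partial_\nu u=\phi(x)v^{1-q}&\text{on }\partial\Omega\times[0,T],\\
u(\cdot,0)=u_0&\text{on }\ol\Omega.
\end{cases}
\end{equation}
This is \eqref{eq:graph} when $\eta=1$. When $q=1$, it tends to \eqref{eq:level} as $\eta\to0$.

\subsection{Literature}
The right angle condition $\phi\equiv0$ was studied by Huisken \cite{H} for graphs, and by Giga, Ohnuma and Sato \cite{GOS} for level-sets in convex domains. For $c\equiv0$ and strictly convex $\Omega$, bounds uniform in time are due to Ma, Wang and Wei \cite{MWW} for $q=1$, and to Wang, Wei and Xu \cite{WWX} for $q>0$. Jang, Kwon, Mitake and Tran \cite{JKMT} treated nonconvex domains, with $\phi\equiv0$ and a coercive force, by introducing a multiplier built on an inscribed ball.

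The results reproved here are due to Jang \cite{J}, who combined that multiplier with the function
\begin{equation}\label{eq:old}
v^{q+1}-(q+1)\phi\,Du\cdot N
\end{equation}
of \cite{WWX}, where $N$ extends $\nu$. Multipliers were later used for spirals by Mitake and Tran \cite{MiT}, and for a contact angle scheme by Eto and Jang \cite{EJ}. Auxiliary functions adapted to general oblique conditions are constructed by Lieberman \cite{L2}.

\subsection{Main results}
Write $Q_T=\ol\Omega\times[0,T]$. We call a solution of \eqref{eq:eta} \emph{classical} if $u,Du,D^2u,u_t$ are continuous on $Q_T$ and $D^3u,Du_t$ are continuous in $\Omega\times(0,T]$. This includes the solutions considered in \cite{J}.

\begin{theorem}\label{thm:local}
For all times, \eqref{eq:graph} has a unique classical solution and \eqref{eq:level} has a viscosity solution. There are $M,L>0$ and $\Lambda\ge0$, depending only on the data, such that both satisfy
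\begin{equation}\label{eq:lip}
|u(x,t)-u(x,s)|\le M|t-s|,\qquad |u(x,t)-u(y,t)|\le Le^{\Lambda t}|x-y|
\end{equation}
for all $x,y\in\ol\Omega$ and $s,t\ge0$.
\end{theorem}

Let $-C_0$ be the smallest principal curvature of $\partial\Omega$, so that
\begin{equation}\label{eq:curv}
\tau\cdot\partial_\tau\nu\ge-C_0|\tau|^2\qquad\text{for every $\tau$ tangent to }\partial\Omega,
\end{equation}
and put $C_0^+=\max\{C_0,0\}$. Let $K_0>0$ be the largest radius for which $B(x-K_0\nu(x),K_0)\subset\Omega$ for all $x\in\partial\Omega$. The main theorem is the following.

\begin{theorem}\label{thm:global}
Suppose that, for some $\delta>0$,
\begin{equation}\label{eq:coercive}
\frac{c^2}{n-1}-|D_xc|-C_0^+\Big(|c|+\frac{n-1}{K_0}\Big)\ge\delta\qquad\text{on }\ol\Omega\times\R.
\end{equation}
Then \eqref{eq:lip} holds with $\Lambda=0$.
\end{theorem}

The hypothesis of \cite[Theorem 1.2]{J} is
\[
\frac{c^2}{n-1}-|Dc|-\delta>\max\Big\{0,\ C_0|c|+\frac{(n-1)C_0}{K_0}+(1+q)\operatorname{sgn}(C_0)C_0^2\Big\}.
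\]
It implies \eqref{eq:coercive}. Thus Theorem \ref{thm:global} contains that theorem, and shows that the term $(1+q)C_0^2$ is not needed.

\begin{corollary}\label{cor:convex}
If $c\equiv0$ and $\Omega$ is strictly convex, in the sense that $C_0<0$, then \eqref{eq:lip} holds with $\Lambda=0$.
\end{corollary}

As in \cite{J}, the solution of \eqref{eq:level} is obtained as a limit of solutions of \eqref{eq:eta}. Its uniqueness is presupposed in the statement of \cite[Theorem 1.2]{J}, and is referred there to the comparison method of Barles \cite{B}. We neither use nor reprove uniqueness of viscosity solutions. Apart from it, the three statements above cover \cite[Theorems 1.1, 1.2 and Corollary 1.3]{J}.

\subsection{Discussions and the main idea}
At a boundary point nothing is known about $D^2u\,\nu\cdot\nu$, so this term must drop out of the normal derivative of the auxiliary function. The function \eqref{eq:old} achieves this for every value of $v$. The price is a long interior computation, because its Hessian in $Du$ is not constant.

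The maximum principle, however, needs the cancellation for just one value, namely the maximum $k$ of $v$ on the boundary. Where $v=k$, the boundary condition says that $Du-\xi$ is tangential, with $\xi=k^{1-q}\phi N$. We therefore use
\[
W=|Du-\xi|^2+|\xi|^2+\eta^2 .
\]
The term $|\xi|^2$ makes $W$ and $v^2$ attain the same boundary maximum. Since $q>0$, the fixed vector field $\xi$ is small compared with $k$ in $C^2$, and the interior computation is a small perturbation of the one for $\phi\equiv0$. No boundary coordinates are needed, and the interior computation is done only once.

Subtracting a fixed field from $Du$ is a familiar device for linear Neumann conditions; see \cite{MX,MWW,MiT}. The paraboloid multiplier, the factor $e^{\Lambda t}$, and the cancellation of the terms quadratic in the gradient of the multiplier all come from \cite{JKMT}. What appears to be new is letting $\xi$ depend on the maximum being estimated, so that the linear device applies to every $q>0$.

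\subsection*{Organization of the paper}
Section \ref{sec:grad} contains the estimates and the proofs of the results above. Appendix \ref{app:visc} carries out the limit $\eta\to0$. Appendix \ref{app:exist} states the classical continuation theorem that we quote for existence.

\section{Gradient estimates}\label{sec:grad}

In this section $u$ is a classical solution of \eqref{eq:eta} on $Q_T$. Subscripts $i,j$ on $u,\xi,P,W$ denote derivatives in $x$. We begin with the time derivative, by an argument close to those in \cite{JKMT,MiT}.

\begin{lemma}\label{lem:time}
Classical solutions of \eqref{eq:eta} are unique, and $|u_t|\le M$ on $Q_T$, where $M$ depends only on the data.
\end{lemma}

\begin{proof}
Let $w=u-\tilde u$ be the difference of two classical solutions, possibly with different initial values. We claim that $|w|\le\max|w(\cdot,0)|$. If not, then after exchanging $u$ and $\tilde u$ if necessary, $w-\gamma t$ has a positive maximum at a point $(x,t)$ with $t>0$, for some $\gamma>0$.

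At this point $Dw=0$, even if $x\in\partial\Omega$. Indeed, the tangential derivatives of $u$ and $\tilde u$ then agree. They determine the normal derivatives through the boundary condition, because $s\mapsto s(m+s^2)^{(q-1)/2}$ is strictly increasing for $m,q>0$. It follows that $D^2w\,\zeta\cdot\zeta\le0$ for all inward directions $\zeta$, and hence for all $\zeta$. The equation holds on $Q_T$ by continuity, so \eqref{eq:data} gives $\gamma\le w_t\le0$. This contradiction proves the claim, and with it uniqueness.

Apply the claim to $u(x,t+h)-u(x,t)$, divide by $h$, and let $h\to0$. We get
\[
|u_t|\le\max|u_t(\cdot,0)|\le n\|D^2u_0\|_\infty+\|c\|_\infty(1+\|Du_0\|_\infty)+\|f\|_\infty=:M.\qedhere
\]
\end{proof}

The local and the global gradient estimates are both cases of the next statement.

\begin{proposition}\label{prop:grad}
Suppose that $\Lambda\ge0$ and $\delta>0$ satisfy
\begin{equation}\label{eq:hyp}
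\Lambda+\frac{c^2}{n-1}-|D_xc|-C_0^+\Big(|c|+\frac{n-1}{K_0}\Big)\ge\delta\qquad\text{on }\ol\Omega\times\R.
\end{equation}
Then $v\le Le^{\Lambda t}$ on $Q_T$, where $L$ depends only on the data and $\Lambda$.
\end{proposition}

We set notation for the proof. Fix an extension $N\in C^2(\ol\Omega;\R^n)$ of $\nu$. For a parameter $R\ge1$, let
\begin{gather*}
k=Re^{\Lambda t},\qquad \ep=R^{-\min\{1,q\}},\qquad \xi=k^{1-q}\phi N,\\
P=Du-\xi,\qquad W=|P|^2+|\xi|^2+\eta^2 .
\end{gather*}
Constants $C$, the bounds implicit in $O(\cdot)$, and the threshold in the phrase ``$R$ is large'' depend only on the data, on $\Lambda$, and on the numbers $\lambda$ and $B$ below. In particular they do not depend on $T$, $\eta$ or $R$. Directly from the definitions,
\begin{gather}
1+|\xi|+|D\xi|+|D^2\xi|+|\xi_t|\le C\ep k,\label{eq:small}\\
\tfrac12v^2\le W\le2v^2+3|\xi|^2,\label{eq:compare}\\
\tfrac12W_i=(D^2u\,P)_i-(P-\xi)\cdot\xi_i.\label{eq:DW}
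\end{gather}

\begin{lemma}[Boundary points]\label{lem:bdry}
Let $\lambda>C_0$ and let $R$ be large. If $v\le k$ on $\partial\Omega\times[0,T]$, then $W\le k^2$ there. At any point of $\partial\Omega\times[0,T]$ where $v=k$, we have
\[
W=k^2\qquad\text{and}\qquad\partial_\nu W<2\lambda k^2.
\]
\end{lemma}

\begin{proof}
Since $v\le k$, we have $v^{1-q}\ge vk^{-q}$. The boundary condition therefore gives
\[
W=v^2+2\phi^2k^{1-q}(k^{1-q}-v^{1-q})\le v^2+2\phi^2k^{1-2q}(k-v)\le v^2+k(k-v)\le k^2
\]
as soon as $R^{2q}\ge2\|\phi\|_\infty^2$, with equality where $v=k$.

At such a point, $P$ is the tangential part of $Du$, and $|P|^2=k^2(1+O(\ep))$. Also $\partial_Pv=0$, because $v$ is maximal there along $\partial\Omega$. Differentiating $Du\cdot\nu=\phi v^{1-q}$ in the direction $P$, and noting that $\partial_P\nu$ is tangential, we obtain
\[
D^2u\,P\cdot\nu=-P\cdot\partial_P\nu+k^{1-q}\partial_P\phi .
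\]
Now \eqref{eq:curv}, \eqref{eq:small} and \eqref{eq:DW} give $\frac12\partial_\nu W\le(C_0+C\ep)k^2<\lambda k^2$.
\end{proof}

\begin{lemma}[Interior points]\label{lem:int}
Let $\sigma=\sigma(x)$ be a polynomial with $D^2\sigma=-\mu I$, where $\mu\in\R$. Suppose that $\sigma^2W/k^2$ has a local maximum, of value at least $1$, at a point of $\Omega\times(0,T]$ where $B^{-1}\le\sigma\le B$ and $|D\sigma|+|\mu|\le B$. If $R$ is large, then at that point
\begin{equation}\label{eq:int}
\Lambda+\frac{c^2}{n-1}-|D_xc|-\frac{|c||D\sigma|+(n-1)\mu}{\sigma}\le C\ep .
\end{equation}
\end{lemma}

\begin{proof}
All quantities are evaluated at the maximum point. Put
\[
A=\frac{D^2u}{v},\qquad b=\frac{D\sigma}{\sigma},\qquad \cL=\sum_{i,j}a^{ij}\partial_i\partial_j-\partial_t .
\]
From $W\ge k^2/B^2$, \eqref{eq:small} and \eqref{eq:compare} we get $k\le Cv$. Hence the left side of \eqref{eq:small} is $O(\ep v)$. Rotate the axes so that $Du$ points along $e_n$. Then
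\begin{equation}\label{eq:approx}
\omega=e_n+O(\ep),\quad \frac Pv=e_n+O(\ep),\quad a=I-e_n\otimes e_n+O(\ep),\quad \frac W{v^2}=1+O(\ep).
\end{equation}

\emph{Step 1. The maximum principle.} The function $\frac12\log W+\log\sigma-\Lambda t$ has a local maximum, so
\[
\frac{DW}{2W}=-b,\qquad
0\ge\Big(\frac{\cL W}{2W}-2\,ab\cdot b\Big)+\Big(-\frac{\mu\tr a}{\sigma}-ab\cdot b\Big)+\Lambda .
\]
By \eqref{eq:DW} and \eqref{eq:approx}, these relations yield
\begin{gather}
A_{in}=-b_i+O\big(\ep(1+|A|)\big)\qquad(1\le i\le n),\label{eq:first}\\
\frac{\cL W}{2v^2}\le3\sum_{i<n}b_i^2+\frac{(n-1)\mu}{\sigma}-\Lambda+C\ep.\label{eq:upper}
\end{gather}

\emph{Step 2. The equation.} We have $\partial_iv=vA\omega\cdot e_i$ and $\partial_i\omega=aAe_i$. Differentiating the equation in $x$ therefore gives
\begin{equation}\label{eq:LDu}
\frac{\cL(Du)}{v}=2AaA\omega-cA\omega-D_xc+\frac{D_xf}{v}+(f_z-vc_z)\,\omega .
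\end{equation}
On the other hand,
\[
\tfrac12\cL W=\sum_{i,j}a^{ij}(P_i\cdot P_j+\xi_i\cdot\xi_j)+P\cdot\cL(Du)-(P-\xi)\cdot\cL\xi,
\]
so that
\[
\frac{\cL W}{2v^2}=\tr(aA^2)+\frac Pv\cdot\frac{\cL(Du)}{v}+O\big(\ep(1+|A|)\big).
\]
Insert \eqref{eq:LDu}. Its last term contributes a nonnegative amount, by \eqref{eq:data} and since $P\cdot\omega>0$. Use \eqref{eq:approx} in the other terms, and write $S=\sum_{i,j<n}A_{ij}^2$. We obtain
\begin{equation}\label{eq:lower}
\frac{\cL W}{2v^2}\ge S+3\sum_{i<n}A_{in}^2-cA_{nn}-|D_xc|-C\ep(1+|A|^2).
\end{equation}
Here one copy of $\sum_{i<n}A_{in}^2$ comes from $\tr(aA^2)$, and two come from $2AaA\omega$.

\emph{Step 3. Conclusion.} Compare \eqref{eq:upper} with \eqref{eq:lower}. By \eqref{eq:first}, the two sums with coefficient $3$ cancel up to an error $O(\ep(1+|A|^2))$, and we are left with
\begin{equation}\label{eq:S}
\Lambda+S-|D_xc|-\frac{|c||D\sigma|+(n-1)\mu}{\sigma}\le C\ep(1+|A|^2).
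\end{equation}
Together, \eqref{eq:first} and \eqref{eq:S} give
\[
|A|^2\le S+2\sum_{i\le n}A_{in}^2\le C+C\ep|A|^2,
\]
so $|A|\le C$ when $R$ is large. The equation itself and Lemma \ref{lem:time} now show that
\[
\sum_{i<n}A_{ii}=\tr(aA)+O(\ep)=-c+\frac{u_t+f}{v}+O(\ep)=-c+O(\ep).
\]
By the Cauchy--Schwarz inequality, $S\ge c^2/(n-1)-C\ep$. Thus \eqref{eq:S} implies \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grad}]
Since $c$ is bounded, we can fix $\lambda>C_0^+$ such that \eqref{eq:hyp} holds with $\lambda$ in place of $C_0^+$ and $\delta/2$ in place of $\delta$. Let $(x_0,t_0)$ maximize $e^{-\Lambda t}v$ over $\partial\Omega\times[0,T]$, and take
\[
R=\max\{R_*,\ e^{-\Lambda t_0}v(x_0,t_0)\},
\]
where $R_*$ is a large constant depending only on the data and $\Lambda$. Then $v\le k$ on $\partial\Omega\times[0,T]$. With $y=x_0-K_0\nu(x_0)$, define
\[
\sigma_0(x)=1+\frac{\lambda}{2K_0}\big(K_0^2-|x-y|^2\big),\qquad
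\rho=\max\{1,\sigma_0\},\qquad \Psi=\frac{\rho^2W}{k^2}.
\]
Since $B(y,K_0)\subset\Omega$, we have $\rho=1$ on $\partial\Omega$. Also $1\le\rho\le1+\lambda K_0/2$.

\emph{Step 1. We show that $\Psi\le1$ on $Q_T$.} On $\partial\Omega\times[0,T]$, this is Lemma \ref{lem:bdry}. At $t=0$, \eqref{eq:small} and \eqref{eq:compare} give $\Psi\le C\ep^2\le1$. So if $\max\Psi>1$, the maximum is attained at some $(x_1,t_1)\in\Omega\times(0,T]$.

Let $\sigma$ be one of the two polynomials $1$ and $\sigma_0$, chosen to agree with $\rho$ at $x_1$. Since $0<\sigma\le\rho$ near $x_1$, the function $\sigma^2W/k^2$ also has a local maximum at $(x_1,t_1)$. At $x_1$ we have $\sigma\ge1$, $|D\sigma|\le\lambda$ and $0\le\mu\le\lambda/K_0$. Lemma \ref{lem:int} then gives $\delta/2\le C\ep$, which is false if $R_*$ is large.

\emph{Step 2. We show that $R=R_*$.} Otherwise $v=k$ at $(x_0,t_0)$. Since $\sigma_0(x_0)=1$ and $\partial_\nu\sigma_0(x_0)=-\lambda$, Lemma \ref{lem:bdry} gives, at that point,
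\[
\sigma_0^2W=k^2,\qquad \partial_\nu(\sigma_0^2W)=\partial_\nu W-2\lambda k^2<0 .
\]
Hence $\Psi>1$ at nearby points of the inner normal, contrary to Step 1.

By \eqref{eq:compare} and the two steps, $v^2\le2W\le2R_*^2e^{2\Lambda t}$ on $Q_T$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:global}]
By \eqref{eq:data}, condition \eqref{eq:hyp} holds when $\Lambda$ is large. Under \eqref{eq:coercive}, it holds with $\Lambda=0$. Lemma \ref{lem:time} and Proposition \ref{prop:grad} thus give
\[
|u_t|\le M,\qquad |Du|\le Le^{\Lambda t}
\]
for classical solutions of \eqref{eq:eta}, uniformly in $T$ and $\eta$. By Theorem \ref{thm:cont}, these solutions exist for all times. Any two points $x,y\in\ol\Omega$ are joined in $\ol\Omega$ by a path of length at most $C|x-y|$, so \eqref{eq:lip} follows after enlarging $L$. The choice $\eta=1$ settles \eqref{eq:graph}.

For \eqref{eq:level}, take $q=1$, so that $u_0$ is compatible for every $\eta$. By the Arzel\`a--Ascoli theorem, the solutions $u^\eta$ converge locally uniformly on $\ol\Omega\times[0,\infty)$ along a sequence $\eta\to0$. The limit satisfies \eqref{eq:lip}, and it is a viscosity solution by Lemma \ref{lem:limit}.
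\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Only the multiplier changes. Take $\Lambda=0$, $r=-1/C_0$ and $\lambda=C_0/2>C_0$, and choose $(x_0,t_0)$ and $R$ as before. All principal curvatures are at least $1/r$, so Blaschke's rolling theorem \cite{BS} gives $\Omega\subset B(y,r)$ for $y=x_0-r\nu(x_0)$. Put
\[
\rho=\sigma_0=1-\frac{r^2-|x-y|^2}{4r^2}.
\]
Then $\frac34\le\rho\le1$ on $\ol\Omega$, $\rho(x_0)=1$ and $\partial_\nu\rho(x_0)=-\lambda$. Here $\mu=-1/(2r^2)$, so \eqref{eq:int} would give $(n-1)/(2r^2)\le C\ep$, which is false for large $R_*$. Steps 1 and 2 in the proof of Proposition \ref{prop:grad} therefore apply, and $v\le2R_*$. The rest is unchanged.
\end{proof}

\appendix

\section{The limit \texorpdfstring{$\eta\to0$}{eta to 0}}\label{app:visc}

For $p\ne0$, let
\[
F(x,z,p,X)=\tr X-\frac{Xp\cdot p}{|p|^2}+c(x,z)|p|-f(x,z).
\]
Its upper semicontinuous envelope $F^*$ equals $\tr X-\lambda_{\min}(X)-f$ at $p=0$. A continuous function $u$ with $u(\cdot,0)=u_0$ is a viscosity subsolution of \eqref{eq:level} if the following holds. Whenever $\varphi\in C^2$, $u-\varphi$ has a local maximum at $(\hat x,\hat t)$ with $\hat t>0$, and
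\begin{equation}\label{eq:alt}
\hat x\in\Omega\qquad\text{or}\qquad\partial_\nu\varphi(\hat x,\hat t)>\phi(\hat x),
\end{equation}
we have $\varphi_t\le F^*(\hat x,u,D\varphi,D^2\varphi)$ there. Supersolutions are defined symmetrically, and a solution is both. The next lemma is standard; the treatment of $D\varphi=0$ is in the spirit of \cite{BG}.

\begin{lemma}\label{lem:limit}
Let $q=1$. Every locally uniform limit $u$ of classical solutions $u^\eta$ of \eqref{eq:eta}, as $\eta\to0$, is a viscosity solution of \eqref{eq:level}.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that $u$ is a subsolution. We may assume that the maximum is strict. Then $u^\eta-\varphi$ has local maxima converging to $(\hat x,\hat t)$. By \eqref{eq:alt} they eventually lie in $\Omega$, since a boundary maximum forces $\partial_\nu\varphi\le\phi$. Using the equation there and passing to the limit, we get
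\begin{equation}\label{eq:weak}
\varphi_t\le\tr D^2\varphi-D^2\varphi\,\zeta\cdot\zeta+c|D\varphi|-f
\end{equation}
for some $|\zeta|\le1$, with $\zeta=D\varphi/|D\varphi|$ if $D\varphi\ne0$. This gives the required inequality unless $D\varphi=0$ and $X=D^2\varphi$ is positive definite.

In that case, after an arbitrarily small increase of $X$, we may take $\varphi=g(x)+\theta(t)$ with $g=\frac12X(x-\hat x)\cdot(x-\hat x)$, the maximum still being strict. For $s>0$, let $\varphi^s=g^2/(g+s)+\theta$. As $s\to0$, the functions $u-\varphi^s$ have local maxima converging to $(\hat x,\hat t)$. At these points $D\varphi^s\to0$, so \eqref{eq:alt} persists and \eqref{eq:weak} applies to $\varphi^s$. At $x=\hat x$ we have $D^2\varphi^s=0$. Elsewhere $D\varphi^s\ne0$, and $D^2\varphi^s\le X$ on the hyperplane orthogonal to $D\varphi^s$. In both cases the second order part of \eqref{eq:weak} is at most $\tr X-\lambda_{\min}(X)$. Let $s\to0$.
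\end{proof}

\section{Existence from a priori estimates}\label{app:exist}

We quote the following consequence of the short time existence theory, the H\"older gradient estimate and the Schauder estimates for oblique derivative problems; see \cite[Chapters VIII and XIII]{L1}. This theory is used for the same purpose in \cite{J,JKMT,MT}.

\begin{theorem}\label{thm:cont}
Let $\Omega$ be a bounded $C^3$ domain. Let $(a^{ij}(p))$ be smooth and positive definite, let $H(x,z,p)$ be locally $C^{1,\alpha}$, and let $G\in C^2(\partial\Omega\times\R^n)$ satisfy $G_p\cdot\nu>0$. Suppose that $u_0\in C^{2,\alpha}(\ol\Omega)$ and $G(x,Du_0)=0$ on $\partial\Omega$. Then the problem
\[
u_t=\sum_{i,j}a^{ij}(Du)u_{ij}+H(x,u,Du)\ \text{ in }\Omega,\qquad G(x,Du)=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0
\]
has a solution on a maximal interval $[0,T^*)$, $T^*>0$. For each $T<T^*$ there is $\beta\in(0,1)$ such that $u$ is of class $C^{2+\beta,1+\beta/2}$ on $Q_T$, and $Du$ is locally of this class in $\Omega\times(0,T]$. If $T^*<\infty$, then $|u|+|Du|$ is unbounded on $\Omega\times[0,T^*)$.
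\end{theorem}

For fixed $\eta>0$, problem \eqref{eq:eta} is of this form with $G=(\eta^2+|p|^2)^{(q-1)/2}\,p\cdot\nu-\phi$. Indeed,
\[
G_p\cdot\nu\ge\min\{1,q\}\,(\eta^2+|p|^2)^{(q-1)/2}>0 .
\]

\end{document}
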